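\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bH{\mathbb{H}}
\def\bD{\mathbb{D}}
\def\bL{\mathbb{L}}
\def\bG{\mathbb{G}}
\def\bM{\mathbb{M}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\fH{\mathfrak{H}}
\def\sS{\mathscr{S}}
\def\eps{\varepsilon}

\begin{document}

\title{Sharp $L_q(L_p)$-Theory for the Stochastic Heat Equation
with Fractional Noise of Arbitrary Hurst Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the equation $du=(\Delta u+f)dt+\sum_{k}g^k\delta\beta^k_t$
on $\bR^d$, where the $\beta^k$ are independent fractional Brownian motions of
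index $H\in(0,1)$, the coefficients are random, and the integrals are of Skorohod
type. For all $p,q\in(1,\infty)$, we determine exactly how much regularity in
space and in time $g$ must have, on the scale of parabolic Bessel potential
spaces, for the solution to be controlled in $L_q((0,T);H_p^n)$. All endpoint
cases are decided. In particular, if $H>1/2$ and no time regularity is assumed,
the solution gains $2H$ derivatives if and only if $\min\{p,q\}>1/H$. Balan's
theorem gives a gain of one derivative, for $p=q\geq2$. We also improve the
H\"older regularity of the solution.
\end{abstract}

\section{Introduction}

For parabolic equations forced by a noise which is white in time, the question of
Sobolev regularity has a definitive answer. By Krylov's $L_p$-theory
(\cite{krylov94}, \cite{krylov99}), the solution of the heat equation is one
spatial derivative smoother than the coefficient of the noise. The same is true in
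the mixed spaces $L_q(L_p)$ when $p\geq2$ and $q>2$ (\cite{krylov00},
\cite{NVW12}; see \cite{NVW12} and \cite{LNVW26} for necessary conditions). We
give an answer of the same precision for a noise which is fractional in time.

A fractional Brownian motion (fBm) of index $H\in(0,1)$ is a centered Gaussian
process with covariance $R_H(t,b)=(|t|^{2H}+|b|^{2H}-|t-b|^{2H})/2$. Given
independent fBm's $\beta^k$, $k\geq1$, of index $H$, we consider
\begin{equation}\label{heat}
du=(\Delta u+f)\,dt+\sum_{k=1}^{\infty}g^k\,\delta\beta_t^k,\quad
t\in[0,T],\ x\in\bR^d,\qquad u(0)=u_0,
\end{equation}
where $\delta$ denotes Skorohod integration.

The $L_p$-theory of (\ref{heat}) is due to Balan (Theorem 5.6 of \cite{balan}).
She proved that if $H>1/2$ and $p\geq2$, and if $g$ and its Malliavin derivative
take values in the Bessel potential space $H_p^{n-1}$, then the solution takes
values in $H_p^n$. In that result each $g^k$ is a functional of $\beta^k$ alone.
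Ji and Kim \cite{ji-kim} extended the method to pseudo-differential operators and
to Gaussian processes whose covariance has a non-negative mixed derivative. In
both works the stochastic integral is estimated through a Lebesgue norm in time of
exponent at least $2$, which for the Laplacian corresponds to a gain of at most one
derivative. Scaling suggests a gain of $2H$ derivatives. This gain is known in the
Hilbert space setting when the coefficient is deterministic and independent of time
(see \cite{WQJ17}, and also \cite{TTV03}). For stochastic convolutions with such
coefficients in Banach spaces, we refer to \cite{BNS12} and \cite{CMO22}.

To describe our result, let $A=1-\Delta$ and $P=\partial_t+A$. We measure $g$ and
its Malliavin derivative in the norm
$$\|g\|_{\sigma,s}=\|P^sA^{\sigma/2-s}g\|_{L_q(\bR;L_p(\bR^d))}.$$
Here $\sigma$ is the total parabolic smoothness and $s$ is the smoothness in time.
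For $s=0$ this is the norm of $L_q(H_p^\sigma)$. Theorem \ref{main} says that, for
all $H\in(0,1)$ and $p,q\in(1,\infty)$, the norms $\|\cdot\|_{n-\gamma,s}$ control
the solution in $L_q((0,T);H_p^n)$ {\em if and only if}
\begin{equation}\label{adm}
\gamma\leq2H\qquad\mbox{and}\qquad s\geq\frac{1}{\min\{p,q,2\}}-H,
\end{equation}
where equality may hold in both conditions at once exactly when
\begin{equation}\label{range}
p\geq2,\ q>2\qquad\mbox{or}\qquad p=q=2.
\end{equation}

Balan's theorem is contained in the case $H>1/2$, $p=q\geq2$, $s=0$, $\gamma=1$.
For these values of $H$, $p$ and $q$ we may take $\gamma=2H$, and $g$ may even be a
distribution in time, of order $1/2-H$. The cases $H<1/2$ and $p<2$ are covered as
well, and each $g^k$ may depend on the whole noise. To our knowledge, the result
with $\gamma=2H$ and time-dependent $g$ is new for every $H\neq1/2$. We also prove
that the hypothesis on the Malliavin derivative cannot be removed for $H\neq1/2$,
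even if $g$ is adapted, and we raise the bound on the H\"older exponent in time
from $1/2-1/p$ to $H-1/p$. Only additive noise is considered in this article.

Besides Meyer's inequalities, the proof has two ingredients. The first is an exact
formula for the variance of the stochastic convolution (Theorem \ref{identity}).
For deterministic $g$, it gives
$$E\left|\int_{-\infty}^te^{-(t-b)A}g(b,\cdot)(x)\,\delta\beta_b\right|^2\asymp
\int_{\bR}e^{-\pi|y|}\,|P^{-H-iy}g(t,x)|^2\,dy .$$
The weight on the right does not depend on $H$, so changing the Hurst index amounts
to applying a power of $P$ to $g$. The second is a parabolic Littlewood-Paley
inequality adapted to indices $H\geq1/2$ (Theorem \ref{LP}).

Section 2 collects the facts that we need from Malliavin calculus, and Section 3
contains the variance formula. The spaces of coefficients are defined in Section 4.
In Section 5 we prove the main theorem and the regularity in time of the solution.
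The Littlewood-Paley inequality is proved in the appendix.

\section{Malliavin Calculus for Fractional Processes}

Throughout, $H\in(0,1)$, $p,q,r\in(1,\infty)$ and $T>0$ are fixed; $r$ is the
exponent of integrability in $\omega$. The letters $N$ and $c$ denote positive
constants which depend only on $d$, $T$ and the exponents involved, unless stated
otherwise, and $\asymp$ denotes a two-sided bound with such constants. The letter
$K$ stands for a separable Hilbert space, complexified when necessary. We put
$$\bL(K)=L_q(\bR;L_p(\bR^d;K)),\qquad \bL_T(K)=L_q((0,T);L_p(\bR^d;K)),$$
and omit $K$ for scalar functions.

After enlarging the probability space, we may assume that the $\beta^k$ are indexed
by $\bR$. Write $\widehat\psi(\tau)=\int e^{-i\tau b}\psi(b)\,db$. The Hilbert space
$\cH_H$ of deterministic integrands for an fBm is the homogeneous Sobolev space with
norm
\begin{equation}\label{Hnorm}
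\|\psi\|_{\cH_H}^2=c_H\int_{\bR}|\widehat\psi(\tau)|^2|\tau|^{1-2H}d\tau,
\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}
\end{equation}
(see e.g. \cite{CMO22}). The same formula gives the norm of $\cH_H\otimes K$, which
we also denote by $\|\cdot\|_{\cH_H}$. It is invariant under translations and
reflections.

\begin{lemma}\label{Hlemma}
Let $\psi\in\cH_H\otimes K$ be an integrable function.

a) For any interval $I$, $\|1_I\psi\|_{\cH_H}\leq N\|\psi\|_{\cH_H}$.

b) If $H\geq1/2$, then $\|\psi\|_{\cH_H}\leq N\|\psi\|_{L_{1/H}(\bR;K)}$.

c) If $\psi$ is supported in an interval of length $\eps$, then
$\|\psi\|_{\cH_H}\geq c\,\eps^{H-1}|\int\psi(b)\,db|$.
\end{lemma}

\noindent{\bf Proof:} Part a) expresses the boundedness of the Hilbert transform on
$L_2(|\tau|^{1-2H}d\tau)$, which holds since $|1-2H|<1$. Part b) is trivial for
$H=1/2$. For $H>1/2$ it follows from the Hardy-Littlewood-Sobolev inequality,
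because
$\|\psi\|_{\cH_H}^2=H(2H-1)\iint\langle\psi(t),\psi(b)\rangle|t-b|^{2H-2}dt\,db$
(see \cite{MMV01}). For c), suppose that $\psi$ is supported in $[0,\eps]$, and
choose $\eta\in C_0^\infty(\bR)$ equal to $1$ on $[0,1]$. By Plancherel's theorem
and the Cauchy-Schwarz inequality,
$$\Big|\int\psi(b)\eta(b/\eps)\,db\Big|^2\leq
N\|\psi\|_{\cH_H}^2\int\eps^2|\widehat\eta(\eps\tau)|^2|\tau|^{2H-1}d\tau
=N\eps^{2-2H}\|\psi\|_{\cH_H}^2.\quad\Box$$

Let $(e_k)$ be the canonical basis of $l_2$ and $\fH=\cH_H\otimes l_2$. The formula
$W(1_{(t,t']}e_k)=\beta^k_{t'}-\beta^k_t$ defines an isonormal Gaussian process $W$
on $\fH$. A random variable is {\em smooth} if it has the form
$F=\Phi(W(h_1),\ldots,W(h_m))$ with $\Phi\in C_b^\infty(\bR^m)$ and $h_i\in\fH$. Its
Malliavin derivative is $DF=\sum_i\partial_i\Phi(W(h_1),\ldots,W(h_m))h_i$. The
Skorohod integral $\delta$ is the adjoint of $D$, and
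\begin{equation}\label{delta}
\delta(Fh)=FW(h)-\langle DF,h\rangle_{\fH},\qquad h\in\fH .
\end{equation}
By Meyer's inequalities, $\delta$ extends to a bounded operator from the Malliavin
Sobolev space $\bD^{1,r}(\fH)$ to $L_r(\Omega)$ (see \cite{nualart06}). We shall use
the following vector-valued form of this fact.

\begin{proposition}[\cite{maas10}; see also \cite{PV14}]\label{meyer}
Let $U=\sum_{i=1}^mF_iU_i$, with $F_i$ smooth and $U_i\in\bL_T(\fH)$, and define
$\delta(U)(t,x)=\delta(U(t,x))$. Then
$$\|\delta(U)\|_{L_r(\Omega;\bL_T)}\leq N\big(\|U\|_{L_r(\Omega;\bL_T(\fH))}
+\|DU\|_{L_r(\Omega;\bL_T(\fH\otimes\fH))}\big).$$
If $U$ is deterministic, then
$\|\delta(U)\|_{L_r(\Omega;\bL_T)}\asymp\|U\|_{\bL_T(\fH)}$.
\end{proposition}

In these references, the first assertion is the boundedness of $\delta$ from
$\bD^{1,r}(\gamma(\fH,X))$ to $L_r(\Omega;X)$ for a UMD space $X$. We have taken
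$X=\bL_T$ and used the isomorphism $\gamma(\fH,\bL_T(K))\simeq\bL_T(\fH\otimes K)$.
The second assertion follows from this isomorphism and the Kahane-Khintchine
inequality.

\section{The Variance Identity}

The purpose of this section is to compare stochastic convolutions with different
Hurst indices. We first diagonalize the norm (\ref{Hnorm}) on a half-line by the
Mellin transform $\mathcal M\psi(\zeta)=\int_0^\infty v^{\zeta-1}\psi(v)\,dv$. The
next lemma is a form of the spectral representation of the Lamperti transform of
the fBm (see e.g. \cite{NP00}). We prove it in the form that we need.

\begin{lemma}\label{mellin}
Let $0\leq\theta<H$ and $\psi(v)=1_{\{v>0\}}v^{-\theta}\chi(v)$, where
$\chi\in C^1([0,\infty))$ and $\chi,\chi'$ are rapidly decreasing. Then
$$\|\psi\|_{\cH_H}^2=\frac{c_H}{\pi}\int_{\bR}\cosh(\pi y)\,|\Gamma(1-H+iy)|^2\,
|\mathcal M\psi(H+iy)|^2\,dy .$$
\end{lemma}

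\noindent{\bf Proof:} Splitting the integral at $v=1/|\tau|$ and integrating by
parts, we get $|\widehat\psi(\tau)|\leq N_\chi(1+|\tau|)^{\theta-1}$. Since
$\theta<H<1$, the functions $\tau^{1-H}\widehat\psi(\pm\tau)$ are in both $L_1$ and
$L_2$ of $((0,\infty),d\tau/\tau)$. For $\zeta=1-H-iy$, Fubini's theorem gives
\begin{align*}
\int_0^\infty\tau^{\zeta-1}\widehat\psi(\pm\tau)\,d\tau
&=\lim_{\eps\downarrow0}\int_0^\infty\psi(v)\int_0^\infty
\tau^{\zeta-1}e^{-(\eps\pm iv)\tau}d\tau\,dv\\
&=\lim_{\eps\downarrow0}\Gamma(\zeta)\int_0^\infty\psi(v)(\eps\pm iv)^{-\zeta}dv
=\Gamma(\zeta)e^{\mp i\pi\zeta/2}\mathcal M\psi(H+iy).
\end{align*}
The last limit is dominated, because
$|(\eps\pm iv)^{-\zeta}|\leq e^{\pi|y|/2}v^{H-1}$. By Plancherel's theorem for the
Mellin transform,
$$\int_0^\infty|\widehat\psi(\pm\tau)|^2\tau^{1-2H}d\tau=\frac1{2\pi}\int_{\bR}
e^{\mp\pi y}|\Gamma(1-H+iy)|^2|\mathcal M\psi(H+iy)|^2dy .$$
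It remains to add these two equalities. $\Box$

\vspace{3mm}

Let $S_t=e^{-tA}$. Denote by $\sS(K)$ the algebraic tensor product of the Schwartz
space on $\bR^{1+d}$ with $K$. For $\zeta\in\mathbb C$, let $P^\zeta$ be the Fourier
multiplier with symbol $(i\tau+1+|\xi|^2)^\zeta$. It is a bijection of $\sS(K)$ and
commutes with the powers of $A$. Taking Fourier transforms, we see that
\begin{equation}\label{Ppower}
\Gamma(\zeta)P^{-\zeta}g(t,\cdot)=\int_0^\infty v^{\zeta-1}S_vg(t-v,\cdot)\,dv,
\qquad {\rm Re}\,\zeta>0 .
\end{equation}
Since $P$ is a differential operator, it follows that every $P^\zeta$ preserves the
property of vanishing for $t\leq0$.

For $g\in\sS(K)$ and $0\leq\theta<H$, we define
$$\cQ_{H,\theta}g(t,x)=\big\|v\mapsto1_{\{v>0\}}v^{-\theta}S_vg(t-v,\cdot)(x)
\big\|_{\cH_H}.$$
Thus $\cQ_{H,0}g(t,x)^2$ is the variance of the stochastic convolution started at
time $-\infty$. The parameter $\theta$ will be used for the regularity in time.

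\begin{theorem}\label{identity}
For $g\in\sS(K)$ and $0\leq\theta<H$,
\begin{equation}\label{variance}
\cQ_{H,\theta}g(t,x)^2=\int_{\bR}m_{H,\theta}(y)\,|P^{\theta-H-iy}g(t,x)|_K^2\,dy,
\end{equation}
where
$$m_{H,\theta}(y)=\frac{c_H}{\pi}\cosh(\pi y)\,
|\Gamma(1-H+iy)\Gamma(H-\theta+iy)|^2\asymp(1+|y|)^{-2\theta}e^{-\pi|y|}.$$
Consequently, for any $\kappa\in(\theta,1)$ and all $(t,x)$,
\begin{equation}\label{transfer}
\cQ_{H,\theta}g(t,x)\asymp\cQ_{\kappa,\theta}(P^{\kappa-H}g)(t,x).
\end{equation}
\end{theorem}

\noindent{\bf Proof:} Apply Lemma \ref{mellin} to each coordinate of
$\chi(v)=S_vg(t-v,\cdot)(x)$. By (\ref{Ppower}),
$\mathcal M\psi(H+iy)=\Gamma(H-\theta+iy)P^{\theta-H-iy}g(t,x)$, which proves
(\ref{variance}). The bounds for $m_{H,\theta}$ follow from Stirling's formula,
$|\Gamma(a+iy)|^2\asymp(1+|y|)^{2a-1}e^{-\pi|y|}$ for $a>0$. Hence
$m_{H,\theta}\asymp m_{\kappa,\theta}$. Since
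$P^{\theta-\kappa-iy}P^{\kappa-H}=P^{\theta-H-iy}$, we obtain (\ref{transfer}).
$\Box$

\vspace{3mm}

On the interval $(0,T)$ we shall work with the $\cH_H\otimes K$-valued function
$$U_\theta g(t,x):\ b\mapsto1_{(0,t)}(b)\,(t-b)^{-\theta}S_{t-b}g(b,\cdot)(x).$$
By Lemma \ref{Hlemma}.a),
\begin{equation}\label{UQ}
\|U_\theta g(t,x)\|_{\cH_H}\leq N\cQ_{H,\theta}g(t,x),
\end{equation}
and $\|U_\theta g(t,x)\|_{\cH_H}=\cQ_{H,\theta}g(t,x)$ if $g$ vanishes for $t\leq0$.

\section{Stochastic Banach Spaces}

We define the spaces of coefficients first for deterministic functions, and then
for random ones.

\subsection{Deterministic coefficients}

Let $H_p^n=A^{-n/2}L_p(\bR^d)$, and let $B^n_{p,q}$ be the usual Besov space. The
Littlewood-Paley projections $\Delta_j$, the weights $w_j$ and the maximal operators
$\bM_t$, $\bM_x$ are defined in the appendix.

\begin{definition}
For $\sigma,s\in\bR$, we denote by $\bG^{\sigma,s}(K)$ the space of $K$-valued
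tempered distributions $g$ on $\bR^{1+d}$ such that
$$\|g\|_{\sigma,s}:=\|P^sA^{\sigma/2-s}g\|_{\bL(K)}<\infty .$$
\end{definition}

The set $\sS(K)$ is dense in $\bG^{\sigma,s}(K)$. For orientation, we mention that
in the scalar case $\bG^{\sigma,s}$ is the intersection (if $s\geq0$) or the sum (if
$s\leq0$) of $L_q(\bR;H_p^\sigma)$ and $H^s_q(\bR;H_p^{\sigma-2s})$. We shall not use
this description. The following embeddings are of a standard type.

\begin{lemma}\label{embed}
a) If $s'\leq s$, then $\|g\|_{\sigma,s'}\leq N\|g\|_{\sigma,s}$.

b) If $1/q<\theta<1$, then $\bG^{n,\theta}$ is continuously embedded in
$C^{\theta-1/q}(\bR;H_p^{n-2\theta})$ and in $C_b(\bR;B_{p,q}^{n-2/q})$.
\end{lemma}

\noindent{\bf Proof:} a) We have to show that $A^aP^{-a}$ is bounded on $\bL(K)$ for
$a>0$. By (\ref{Ppower}) and (\ref{kernel}),
$$|\Delta_jA^aP^{-a}h(t,\cdot)|\leq N\int_0^\infty4^{ja}v^{a-1}e^{-c4^jv}\,
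w_j*|\Delta_jh(t-v,\cdot)|\,dv\leq N\bM_x\bM_t|\Delta_jh|(t,\cdot).$$
The conclusion follows from facts (F1)--(F3) of the appendix.

b) We may take $n=2\theta$. An element of $\bG^{2\theta,\theta}$ has the form
$z=P^{-\theta}h$ with $h\in\bL$. Up to a constant factor, $z$ is the convolution in
time of $h$ with $J(v)=1_{\{v>0\}}v^{\theta-1}S_v$. In the operator norm of $L_p$, we
have $\|J(v)\|\leq v^{\theta-1}e^{-v}$ and $\|J'(v)\|\leq Nv^{\theta-2}$ for $v>0$.
Let $q'=q/(q-1)$. Then $\|J\|_{L_{q'}}<\infty$ and, splitting at $|v|=2\eps$,
$\|J(\cdot+\eps)-J\|_{L_{q'}}\leq N\eps^{\theta-1/q}$. H\"older's inequality gives
the first embedding.

Next, let $\eta(v)=v^{\theta-1/q}e^{-cv}$. By (\ref{kernel}),
$$4^{j(\theta-1/q)}\|\Delta_jz(t)\|_{L_p}\leq N\int_0^\infty\eta(4^jv)\,v^{1/q}
\|h(t-v)\|_{L_p}\frac{dv}{v}.$$
Both $\int_0^\infty\eta(v)\,dv/v$ and $\sup_v\sum_j\eta(4^jv)$ are finite. By Schur's
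test, $\|z(t)\|_{B_{p,q}^{2\theta-2/q}}\leq N\|h\|_{\bL}$. Continuity in $t$ follows
from the continuity of translations in $\bL$. $\Box$

\subsection{Random coefficients}

A {\em smooth coefficient} is a finite sum $g=\sum_iF_ig_i$, with $F_i$ smooth and
$g_i\in\sS(l_2)$. Its derivative $Dg=\sum_iDF_i\otimes g_i$ takes values in
$\sS(\fH\otimes l_2)$.

\begin{definition}
We denote by $\bD^{1,r}(\bG^{\sigma,s})$ the completion of the set of smooth
coefficients with respect to the norm
$$\|g\|_{\bD^{1,r}(\bG^{\sigma,s})}=\big(E\|g\|_{\sigma,s}^r+
E\|Dg\|_{\sigma,s}^r\big)^{1/r}.$$
\end{definition}

Since $D$ is closable, this is a subspace of $L_r(\Omega;\bG^{\sigma,s}(l_2))$. From
now on we write
$$\rho=\min\{p,q,2\},\qquad s_*=1/\rho-H .$$
The next result shows that the stochastic term in (\ref{heat}) is meaningful as soon
as $s\geq s_*$. The pairing in the variable $x$ is denoted by $(\cdot,\cdot)$.

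\begin{proposition}\label{integral}
Let $s\geq s_*$, $\sigma\in\bR$ and $\phi\in C_0^\infty(\bR^d)$. The map
$g\mapsto1_{(0,t)}(g,\phi)$, defined on smooth coefficients, extends to a bounded
operator from $\bD^{1,r}(\bG^{\sigma,s})$ to $\bD^{1,r}(\fH)$, uniformly in
$t\in[0,T]$.
\end{proposition}

\noindent{\bf Proof:} It suffices to prove that
$\|1_{(0,t)}(g,\phi)\|_{\cH_H}\leq N_\phi\|g\|_{\sigma,s}$ for $g\in\sS(K)$, since this
can be applied to $g$ and to $Dg$ for each $\omega$. By Lemma \ref{embed}.a), we may
take $s=s_*$.

Let $\tilde g(t,x)=(g(t,x+\cdot),\phi)$, so that $(U_0g(t),\phi)=U_0\tilde g(t,0)$. We
use (\ref{UQ}), then (\ref{transfer}) with $\kappa=1/\rho$, and then Lemma
\ref{Hlemma}.b). This gives
\begin{align*}
\|(U_0g(t),\phi)\|_{\cH_H}
&\leq N\Big(\int_0^\infty|(S_vP^{s}g(t-v),\phi)|_K^\rho\,dv\Big)^{1/\rho}\\
&\leq N_\phi\Big(\int_0^\infty e^{-\rho v}\|P^sA^{\sigma/2-s}g(t-v)\|_{L_p(K)}^\rho\,
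dv\Big)^{1/\rho}\leq N_\phi\|g\|_{\sigma,s},
\end{align*}
where the last step is H\"older's inequality ($\rho\leq q$). To conclude, we
integrate the relation $\partial_{t'}S_{t'-b}=-AS_{t'-b}$ over $t'\in(b,t)$ and obtain
\begin{equation}\label{duhamel}
1_{(0,t)}(g,\phi)=(U_0g(t),\phi)+\int_0^t(U_0g(t'),A\phi)\,dt'
\quad\mbox{in }\cH_H\otimes K.\qquad\Box
\end{equation}

We may therefore define
$$I_t(g,\phi)=\sum_{k=1}^\infty\int_0^t(g^k(b,\cdot),\phi)\,\delta\beta^k_b
:=\delta\big(1_{(0,t)}(g,\phi)\big).$$
The map $t\mapsto I_t(g,\phi)$ is continuous in $L_r(\Omega)$, since this is so for
smooth coefficients. The integral depends only on the restriction of $g$ to $(0,T)$,
because $\cH_H$ contains no non-zero distribution with finite support. In particular,
if $g$ is given only on $(0,T)$, any extension of it may be used.

\section{The Main Result}

We write $\bH^n=L_r(\Omega;L_q((0,T);H_p^n))$.

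\begin{definition}
Let $f\in\bH^{n-2}$, $u_0\in L_r(\Omega;B_{p,q}^{n-2/q})$, and
$g\in\bD^{1,r}(\bG^{\sigma,s})$ for some $\sigma\in\bR$ and $s\geq s_*$. A process
$u\in\bH^n$ is a {\em solution} of (\ref{heat}) if, for every
$\phi\in C_0^\infty(\bR^d)$ and almost every $t\in(0,T)$,
\begin{equation}\label{weak}
(u(t),\phi)=(u_0,\phi)+\int_0^t(\Delta u(b)+f(b),\phi)\,db+I_t(g,\phi)\quad\mbox{a.s.}
\end{equation}
\end{definition}

\begin{definition}
A pair $(\gamma,s)$ is {\em admissible} if $\gamma\leq2H$ and $s\geq s_*$, and if in
addition (\ref{range}) holds when $(\gamma,s)=(2H,s_*)$.
\end{definition}

We begin with the estimate of the stochastic convolution.

\begin{proposition}\label{convolution}
Let $(\gamma,s)$ be admissible, $n\in\bR$ and $0\leq\theta<\min\{H,H+s\}$. For every
smooth coefficient $g$,
$$\|\delta(U_\theta g)\|_{\bH^{n-2\theta}}\leq
N\|g\|_{\bD^{1,r}(\bG^{n-\gamma,s})}.$$
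\end{proposition}

\noindent{\bf Proof:} The operator $U_\theta$ commutes with $D$ and with the powers of
$A$. By Proposition \ref{meyer} and (\ref{UQ}), it is enough to show that
\begin{equation}\label{key}
\|\cQ_{H,\theta}(A^{n/2-\theta}g)\|_{\bL}\leq N\|g\|_{n-\gamma,s},\qquad g\in\sS(K).
\end{equation}

If $s>s_*$, choose $\kappa$ with $\max\{\theta,1/\rho\}<\kappa<\min\{1,H+s\}$. If
$s=s_*$, let $\kappa=1/\rho$. In both cases $1/2\leq\kappa<1$, $\theta<\kappa$, and
$s':=\kappa-H\leq s$. Put $\mu=\gamma/2+s'$ and $h=P^{s'}A^{(n-\gamma)/2-s'}g$. By
(\ref{transfer}) and Lemma \ref{embed}.a),
$$\cQ_{H,\theta}(A^{n/2-\theta}g)\asymp\cQ_{\kappa,\theta}(A^{\mu-\theta}h),\qquad
\|h\|_{\bL(K)}=\|g\|_{n-\gamma,s'}\leq N\|g\|_{n-\gamma,s}.$$
Note that $\mu-\kappa=\gamma/2-H\leq0$. Hence (\ref{key}) follows from Theorem
\ref{LP}. We use its case (i) if $s>s_*$, its case (ii) if $s=s_*$ and $\gamma<2H$,
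and its case (iii) if $(\gamma,s)=(2H,s_*)$. $\Box$

\vspace{3mm}

We can now state our main theorem.

\begin{theorem}\label{main}
Let $H\in(0,1)$, $p,q,r\in(1,\infty)$ and $n,\gamma,s\in\bR$.

(a) Suppose that $(\gamma,s)$ is admissible. For any
$$f\in\bH^{n-2},\qquad g\in\bD^{1,r}(\bG^{n-\gamma,s}),\qquad
u_0\in L_r(\Omega;B_{p,q}^{n-2/q}),$$
equation (\ref{heat}) has a unique solution $u\in\bH^n$, and
\begin{equation}\label{estimate}
\|u\|_{\bH^n}\leq N\big\{\|f\|_{\bH^{n-2}}+\|g\|_{\bD^{1,r}(\bG^{n-\gamma,s})}
+\|u_0\|_{L_r(\Omega;B_{p,q}^{n-2/q})}\big\}.
\end{equation}

(b) Suppose that $(\gamma,s)$ is not admissible. Then (\ref{estimate}) holds for no
constant $N$, even if $f=0$, $u_0=0$, $g^k=0$ for $k\geq2$, and $g^1$ is a
deterministic Schwartz function.
\end{theorem}

\noindent{\bf Proof of (a):} For a smooth coefficient $g$, let $Z=\delta(U_0g)$. By
(\ref{delta}), the map $h\mapsto\delta(Fh)$ is bounded from $\fH$ to $L_r(\Omega)$ for
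each smooth $F$, so it commutes with Bochner integrals. Applying $\delta$ to
(\ref{duhamel}), we get
\begin{equation}\label{Zeq}
(Z(t),\phi)=-\int_0^t(Z(b),A\phi)\,db+I_t(g,\phi).
\end{equation}
By Proposition \ref{convolution} with $\theta=0$, the map $g\mapsto Z$ extends to a
bounded operator from $\bD^{1,r}(\bG^{n-\gamma,s})$ to $\bH^n$. By Proposition
\ref{integral}, relation (\ref{Zeq}) passes to the limit for almost every $t$.

We now use deterministic maximal regularity (see e.g. \cite{PS16}). For
$\tilde f\in L_q((0,T);H_p^{n-2})$ and $u_0\in B_{p,q}^{n-2/q}$, the problem
$z'=\Delta z+\tilde f$, $z(0)=u_0$, has a unique solution
\begin{equation}\label{MR}
z\in W^1_q((0,T);H_p^{n-2})\cap L_q((0,T);H_p^n),
\end{equation}
and $z$ is a bounded linear function of $(\tilde f,u_0)$. We apply this for each
$\omega$, with $\tilde f=f+Z$. Then $u=Z+z$ is a solution of (\ref{heat}) which
satisfies (\ref{estimate}). The difference of two solutions is almost surely a
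solution of the heat equation with zero data in the class (\ref{MR}), and so it
vanishes. $\Box$

\vspace{3mm}

\noindent{\bf Proof of (b):} Assume that (\ref{estimate}) holds for the data in
question. We show that $(\gamma,s)$ is admissible. Applying $A^{n/2}$, we may take
$n=0$. When $f=0$ and $u_0=0$, we have $u(t)-Z(t)=\int_0^tS_{t-b}u(b)\,db$. Since
$\|S_t\|\leq e^{-t}$, this implies
\begin{equation}\label{Zu}
\|Z\|_{\bH^0}\leq2\|u\|_{\bH^0}.
\end{equation}
By the second assertion of Proposition \ref{meyer}, it follows that
\begin{equation}\label{assumed}
\|\cQ_{H,0}g\|_{\bL_T}\leq N\|g\|_{-\gamma,s}
\end{equation}
for every scalar Schwartz function $g$ which vanishes for $t\leq0$. By linearity, $g$
may be complex-valued.

{\em Step 1. We have $\gamma\leq2H$.} Take non-zero real functions
$\chi\in C_0^\infty((2,3))$ and $\phi$, with $\chi\geq0$ and
$\widehat\phi\in C_0^\infty(\bR^d\setminus\{0\})$. For $\lambda\geq\max\{1,4/T\}$, let
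$$g_\lambda(t,x)=\chi(\lambda t)\phi(\sqrt\lambda\,x),\qquad
d_\lambda=\lambda^{-1/q-d/(2p)}.$$
After rescaling, the symbol of $\lambda^{\gamma/2}P^sA^{-\gamma/2-s}$ becomes
$(i\tau+\lambda^{-1}+|\xi|^2)^s(\lambda^{-1}+|\xi|^2)^{-\gamma/2-s}$. For $\xi$ in the
support of $\widehat\phi$, its derivatives have polynomial bounds which are uniform in
$\lambda$. Hence
\begin{equation}\label{upper}
\|g_\lambda\|_{-\gamma,s}\leq N\lambda^{-\gamma/2}d_\lambda .
\end{equation}

Let $\alpha$ be a positive continuous function on $[2,3]$, and let $t'\in[3,4]$. At
time $t=t'/\lambda$, the function $\int_0^t\alpha(\lambda b)S_{t-b}g_\lambda(b)\,db$
equals $\lambda^{-1}\Phi(\sqrt\lambda\,x)$, where
$$\widehat\Phi(\xi)=\widehat\phi(\xi)\int_2^3\alpha(b)\chi(b)
e^{-(t'-b)(\lambda^{-1}+|\xi|^2)}db .$$
By Plancherel's theorem, $(\Phi,\phi)\geq c$, so that $\|\Phi\|_{L_p}\geq c$, uniformly
in $\lambda$ and $t'$. Therefore
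\begin{equation}\label{lower}
\Big\|\int_0^t\alpha(\lambda b)S_{t-b}g_\lambda(b)\,db
\Big\|_{L_q((3/\lambda,4/\lambda);L_p)}\geq c\lambda^{-1}d_\lambda .
\end{equation}
Taking $\alpha=1$ and using Lemma \ref{Hlemma}.c) with $\eps=1/\lambda$, we obtain
$\|\cQ_{H,0}g_\lambda\|_{\bL_T}\geq c\lambda^{-H}d_\lambda$. We compare this with
(\ref{assumed}) and (\ref{upper}), and let $\lambda\to\infty$.

{\em Step 2. Reduction to $s=0$.} If $s>s_*$, there is nothing more to prove. Suppose
then that $\kappa:=H+s\leq1/\rho$. By Lemma \ref{embed}.a), inequality (\ref{assumed})
remains true when $s$ is increased. If $\kappa\leq0$, we increase $s$ so that
$\kappa=1/4$, a value which will be excluded in Step 3. Thus we may assume that
$0<\kappa<1$.

Let $\mu=\gamma/2+s$, and apply (\ref{assumed}) to $g=P^{-s}A^\mu h$. By
(\ref{transfer}),
\begin{equation}\label{reduced}
\|\cQ_{\kappa,0}(A^\mu h)\|_{\bL_T}\leq N\|h\|_{\bL}
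\end{equation}
for every Schwartz function $h$ which vanishes for $t\leq0$. In the remaining steps,
$\phi$ is an arbitrary non-zero Schwartz function on $\bR^d$, and $N$ does not depend
on $\phi$.

{\em Step 3. We have $\kappa\geq1/2$.} Let $h=e^{iLt}\chi(t)\phi(x)$, where
$0\neq\chi\in C_0^\infty((0,T/2))$. For $t\in(T/2,T)$, put
$\psi_{t,x}(b)=\chi(b)A^\mu S_{t-b}\phi(x)$. Then
$$\cQ_{\kappa,0}(A^\mu h)(t,x)^2=c_\kappa\int_{\bR}|\widehat{\psi_{t,x}}(\tau)|^2
|\tau+L|^{1-2\kappa}d\tau .$$
By Fatou's lemma, first in $\tau$ and then in $(t,x)$,
$$\liminf_{L\to\infty}L^{\kappa-1/2}\|\cQ_{\kappa,0}(A^\mu h)\|_{\bL_T}>0 .$$
The right-hand side of (\ref{reduced}) does not depend on $L$, so $\kappa\geq1/2$.

{\em Step 4. We have $\kappa\geq1/q$ and $\kappa\geq1/p$.} Let
$a(t)=\|A^\mu S_t\phi\|_{L_p}$, which is positive. We claim that, for $\nu=q$ and for
$\nu=p$,
\begin{equation}\label{claim}
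\|a\|_{L_\nu(0,T/2)}\leq N\|\phi\|_{L_p}\lim_{\eps\downarrow0}\eps^{1/\nu-\kappa}.
\end{equation}
This will prove that $\kappa\geq1/\nu$.

Fix $\chi\in C_0^\infty((0,1))$ with integral $1$. Let
$h_\eps(t,x)=\eps^{-1}\chi(t/\eps)\phi(x)$, and let $\Psi_\eps(t,x)\in\cH_\kappa$ be the
function $v\mapsto1_{\{v>0\}}A^\mu S_vh_\eps(t-v,\cdot)(x)$. By Lemma \ref{Hlemma}.c),
\begin{equation}\label{Psi}
\|\Psi_\eps(t,\cdot)\|_{L_p(\cH_\kappa)}\geq c\,\eps^{\kappa-1}a_\eps(t),\qquad
a_\eps(t):=\Big\|\int_0^\infty A^\mu S_vh_\eps(t-v,\cdot)\,dv\Big\|_{L_p}.
\end{equation}
Moreover, $a_\eps\to a$ locally uniformly on $(0,\infty)$. Since
$\|h_\eps\|_{\bL}=N\eps^{1/q-1}\|\phi\|_{L_p}$, inequality (\ref{reduced}) for $h_\eps$
and Fatou's lemma give (\ref{claim}) for $\nu=q$.

For $\nu=p$, let $\eps=T/m$ with $m$ an integer, fix a unit vector $x_0\in\bR^d$, and
take
$$h(t,x)=\sum_{j=0}^{m-1}h_\eps(t-j\eps,x-jLx_0).$$
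The summands have disjoint supports in time. Hence
$\|h\|_{\bL}=N\eps^{-1}\|\phi\|_{L_p}$ for all $L$. For fixed $t$, the translates
separate in $x$ as $L\to\infty$, so that
$$\|\cQ_{\kappa,0}(A^\mu h)(t,\cdot)\|_{L_p}^p\longrightarrow
\sum_{j=0}^{m-1}\|\Psi_\eps(t-j\eps,\cdot)\|_{L_p(\cH_\kappa)}^p .$$
By (\ref{reduced}), (\ref{Psi}) and Fatou's lemma,
$$\Big\|\Big(\eps\sum_{j=0}^{m-1}a_\eps(t-j\eps)^p\Big)^{1/p}\Big\|_{L_q(T/2,T)}
\leq N\eps^{1/p-\kappa}\|\phi\|_{L_p}.$$
For each $t\in(T/2,T)$, the lower limit of the Riemann sum as $m\to\infty$ is at least
$\int_0^{T/2}a(v)^pdv$. One more application of Fatou's lemma proves (\ref{claim}).

Steps 3 and 4 show that $\kappa\geq1/\rho$, that is, $s\geq s_*$.

{\em Step 5. The endpoint.} Suppose that $\gamma=2H$ and $s=s_*$, so that
$\mu=\kappa=1/\rho$. Suppose also that $\rho=p$ or $\rho=q$. Then (\ref{claim}) with
$\nu=\rho$ reads
$$\int_0^{T/2}\|(tA)^{1/\rho}S_t\phi\|_{L_p}^\rho\frac{dt}{t}\leq
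N\|\phi\|_{L_p}^\rho .$$
For $4^{-j-1}T/2<t<4^{-j}T/2$, rescaling shows that the multiplier
$\Delta_j(tA)^{-1/\rho}e^{tA}$ has a kernel which is bounded in $L_1$, uniformly in $j$
and $t$. Consequently,
\begin{equation}\label{besov}
\sum_{j\geq0}\|\Delta_j\phi\|_{L_p}^\rho\leq N\|\phi\|_{L_p}^\rho .
\end{equation}

We test this classical type of inequality on
$\phi=\sum_{j=1}^me^{i2^jx_0\cdot x}\phi_0(x-jLx_0)$, where $\widehat{\phi_0}$ is
supported in $\{|\xi|\leq1/2\}$ and $\|\phi_0\|_{L_p}=1$. The left-hand side of
(\ref{besov}) equals $m$. If $L=0$, then $\|\phi\|_{L_p}\leq Nm^{1/2}$ by (F1). If
$L\to\infty$, then $\|\phi\|_{L_p}\to m^{1/p}$. Hence $\rho\geq\max\{p,2\}$, which means
that $\rho=p=2$.

If $\rho<2$, then $\rho\in\{p,q\}$, and we have reached a contradiction. So
$p,q\geq2$. If $q=2$, then $\rho=q$, and therefore $p=2$. This is (\ref{range}).
$\Box$

\vspace{3mm}

We single out two special cases.

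\begin{corollary}
(a) Let $H>1/2$ and $s=0$, so that $g$ and $Dg$ are measured in
$L_q(H_p^{n-\gamma})$. If $\min\{p,q\}>1/H$, then (\ref{estimate}) holds if and only if
$\gamma\leq2H$. If $\min\{p,q\}=1/H$, it holds if and only if $\gamma<2H$. If
$\min\{p,q\}<1/H$, it holds for no $\gamma$.

(b) Let $H\in(0,1)$ and assume (\ref{range}). Then (\ref{estimate}) holds with the
space $\bG^{n-2H,1/2-H}$, whose norm is
$$\|(\partial_t+1-\Delta)^{1/2-H}g\|_{L_q(\bR;H_p^{n-1})},$$
and this is the largest space $\bG^{\sigma,s}$ for which it holds.
\end{corollary}

\begin{remark}
{\rm Let us check that Theorem \ref{main} contains Theorem 5.6 of \cite{balan}. Take
$H>1/2$ and $p=q=r\geq2$. If each $g^k$ is a functional of $\beta^k$, then
$Dg=\sum_k(D^{\beta^k}g^k)\,e_k\otimes e_k$. Lemma \ref{Hlemma}.b) and Minkowski's
inequality give
$$\|A^{(n-1)/2}Dg(t,\cdot)\|_{L_p(\fH\otimes l_2)}\leq N\Big(\int_0^T
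\|(D_b^{\beta^k}g^k(t,\cdot))_k\|_{H_p^{n-1}(l_2)}^{1/H}\,db\Big)^H .$$
Hence the space $\widetilde{\bL}_H^{1,p}(H_p^{n-1},l_2)$ of \cite{balan} is embedded in
$\bD^{1,p}(\bG^{n-1,0})$, after extension by zero. The stochastic integrals agree by
Theorem 3.4 of \cite{balan}, and $H_p^{n-2/p}\subset B_{p,p}^{n-2/p}$. For such a
coefficient $g$, and with $f=0$ and $u_0=0$, Theorem \ref{main} places the solution in
$\bH^{n+2H-1}$ rather than in $\bH^n$.}
\end{remark}

For $H=1/2$ and adapted $g$, It\^o calculus makes the Malliavin derivative
unnecessary. For every other $H$, the derivative can be neither dropped nor measured
with less spatial smoothness.

\begin{proposition}
Let $H\neq1/2$, $\gamma>2H$ and $s\in\bR$, and let $\|\cdot\|_Y$ be any norm on
$\sS(l_2)$. There is no constant $C$ such that
$$\|u\|_{\bH^n}\leq C\big\{\sup_\omega\|g\|_Y+(E\|Dg\|_{n-\gamma,s}^r)^{1/r}\big\}$$
for all adapted smooth coefficients $g$, with $f=0$ and $u_0=0$.
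\end{proposition}

\noindent{\bf Proof:} We may take $n=0$. Let $g_\lambda$ be as in Step 1 above. Put
$e=\lambda^H1_{(0,1/\lambda]}e_1$, which is a unit vector of $\fH$, and
$$g=\sin(mW(e))\,g_\lambda e_1,\qquad m\geq1 .$$
This coefficient is adapted, because $W(e)=\lambda^H\beta^1_{1/\lambda}$ and $g_\lambda$
vanishes for $t\leq2/\lambda$. Let $V=U_0(g_\lambda e_1)$. By (\ref{delta}),
$$Z=\sin(mW(e))\,W(V)-m\cos(mW(e))\,\langle e,V\rangle_{\fH}.$$
Differentiating $R_H(1/\lambda,b)$ in $b$, we find that for $t>3/\lambda$,
$$\langle e,V(t,\cdot)\rangle_{\fH}=\lambda^{1-H}\int_0^t\alpha(\lambda b)
S_{t-b}g_\lambda(b)\,db,\qquad\alpha(b)=H\big(b^{2H-1}-(b-1)^{2H-1}\big).$$
Since $H\neq1/2$, the function $\alpha$ does not vanish on $[2,3]$. By (\ref{lower}),
$\|\langle e,V\rangle_{\fH}\|_{\bL_T}\geq c\lambda^{-H}d_\lambda$.

Let $M_m=m\|\cos(mW(e))\|_{L_r(\Omega)}$, and note that
$M_m\geq mE\cos^2(mW(e))\geq m/2$. The assumed estimate, together with (\ref{Zu}) and
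(\ref{upper}), would give
$$cM_m\lambda^{-H}d_\lambda\leq C_\lambda+NCM_m\lambda^{-\gamma/2}d_\lambda,$$
where $C_\lambda$ does not depend on $m$. Letting first $m\to\infty$ and then
$\lambda\to\infty$, we obtain $\gamma\leq2H$, a contradiction. $\Box$

\vspace{3mm}

We end with the regularity in time. The proof uses the factorization method of
\cite{DKZ87}.

\begin{theorem}\label{holder}
Under the assumptions of Theorem \ref{main}.(a), let $0<\theta<\min\{H,H+s\}$. Then $u$
is the restriction to $(0,T)$ of an element of $L_r(\Omega;\bG^{n,\theta})$. If moreover
$\theta>1/q$, then $u$ has a version in
$$L_r\big(\Omega;C^{\theta-1/q}([0,T];H_p^{n-2\theta})\big)\cap
L_r\big(\Omega;C([0,T];B_{p,q}^{n-2/q})\big).$$
All these norms are bounded by a constant times the right-hand side of
(\ref{estimate}).
\end{theorem}

\noindent{\bf Proof:} Write $u=Z+z$ as in the proof of Theorem \ref{main}.(a). By
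(\ref{MR}), reflection and a cut-off in time extend $z$ to an element of $\bG^{n,1}$.
By Lemma \ref{embed}.a), $\bG^{n,1}\subset\bG^{n,\theta}$.

Let $g$ be a smooth coefficient. From (\ref{Ppower}) and the formula
$\int_b^t(t-t')^{\theta-1}(t'-b)^{-\theta}dt'=\Gamma(\theta)\Gamma(1-\theta)$, we get
$\Gamma(1-\theta)U_0g=P^{-\theta}(1_{(0,T)}U_\theta g)$ on $(0,T)$. Applying $\delta$, we
see that $\Gamma(1-\theta)Z$ is the restriction to $(0,T)$ of
$$\widetilde Z=P^{-\theta}\big(1_{(0,T)}\delta(U_\theta g)\big).$$
The norm of $\widetilde Z$ in $L_r(\Omega;\bG^{n,\theta})$ equals
$\|\delta(U_\theta g)\|_{\bH^{n-2\theta}}$, which is estimated in Proposition
\ref{convolution}. The first assertion follows by density. The second follows from
Lemma \ref{embed}.b). $\Box$

\vspace{3mm}

When Theorem \ref{holder} provides a continuous version of $u$, both sides of
(\ref{weak}) are continuous in $L_r(\Omega)$. Hence $I_t(g,\phi)$ has a continuous
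modification, and (\ref{weak}) holds almost surely for all $t$. This applies in the
setting of \cite{balan}, where $s=0$ and $H>1/2\geq1/p$. There, Theorem 5.7 of
\cite{balan} gives $u\in C^{\theta'-1/p}([0,T];H_p^{n-2\theta})$ for
$1/p<\theta'<\theta\leq1/2$. Theorem \ref{holder} allows $\theta'=\theta\in(1/p,H)$,
under a weaker assumption on $g$.

\appendix

\section{A parabolic Littlewood-Paley inequality}

Let $\varphi_0$ be a smooth, radial and radially non-increasing function on $\bR^d$,
equal to $1$ for $|\xi|\leq5/4$ and to $0$ for $|\xi|\geq3/2$. For $j\geq1$, let
$\varphi_j(\xi)=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)$. Let $\Delta_j$ be the
Fourier multiplier in $x$ with symbol $\varphi_j$, and let $\bM_t$ and $\bM_x$ be the
Hardy-Littlewood maximal operators in $t$ and in $x$. We use three known facts.

\vspace{2mm}

(F1) $\|F\|_{L_p(K)}\asymp\|(\sum_j|\Delta_jF|_K^2)^{1/2}\|_{L_p}$ (the
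Littlewood-Paley theorem).

(F2) $\bM_x$ is bounded on $L_p(\bR^d;l_2)$ (see \cite{FS71}).

(F3) $\bM_t$ is bounded on $L_{a_1}(\bR;L_{a_2}(\bR^d;l_{a_3}))$ for all
$a_1,a_2,a_3\in(1,\infty)$. This is the maximal theorem for UMD lattices
(\cite{bourgain84}, \cite{RdF86}).

\vspace{2mm}

We also recall that convolution with an $L_1$-normalized dilate of a function which has
an integrable, radially decreasing majorant is dominated by the maximal operator.

Let $w_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. For $a\in\bR$, $v>0$ and $j\geq0$, we have
\begin{equation}\label{kernel}
|A^aS_v\Delta_jF|_K\leq N4^{ja}e^{-c4^jv}\,w_j*|\Delta_jF|_K .
\end{equation}
To see this, multiply the symbol of $A^aS_v$ by a smooth cut-off at scale $2^j$ which
equals $1$ on the support of $\varphi_j$, and on whose support $1+|\xi|^2\asymp4^j$.
After the substitution $\xi=2^j\xi'$, the derivatives of the product up to order $d+1$
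are bounded by $N4^{ja}e^{-c4^jv}$. Integration by parts gives the bound for the
kernel.

For $\kappa=1/2$ and $\theta=0$, the next theorem is the inequality of \cite{krylov94},
\cite{krylov00} and \cite{NVW12}. The duality argument in Case 3 is the one used in
\cite{NVW12}.

\begin{theorem}\label{LP}
Let $1/2\leq\kappa<1$ and $0\leq\theta<\kappa$. Assume one of the following:

(i) $\mu\leq\kappa$ and $1/\kappa<\min\{p,q,2\}$;

(ii) $\mu<\kappa$ and $1/\kappa\leq\min\{p,q\}$;

(iii) $\mu=\kappa=1/2$ and (\ref{range}) holds.

\noindent Then, for all $h\in\sS(K)$,
$$\|\cQ_{\kappa,\theta}(A^{\mu-\theta}h)\|_{\bL}\leq N\|h\|_{\bL(K)}.$$
\end{theorem}

\noindent{\bf Proof:} Put $\ell=1/\kappa$ and $h_j=\Delta_jh$. Let
$\Psi(t,x)\in\cH_\kappa\otimes K$ be the function
$v\mapsto1_{\{v>0\}}v^{-\theta}A^{\mu-\theta}S_vh(t-v,\cdot)(x)$. We have to estimate
$\|\Psi\|_{\bL(\cH_\kappa\otimes K)}$. Define
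$$\eta(v)=1_{\{v>0\}}v^{-\theta\ell}e^{-c\ell v},\qquad
G_j(t,x)=\Big(\int_0^\infty4^j\eta(4^jv)|h_j(t-v,x)|_K^\ell\,dv\Big)^{1/\ell},$$
with $c$ as in (\ref{kernel}). Since $\theta\ell<1$, the function $\eta$ is integrable,
and it is decreasing on $(0,\infty)$. By Lemma \ref{Hlemma}.b), inequality
(\ref{kernel}) and Minkowski's inequality,
\begin{align}
\|\Delta_j\Psi(t,x)\|_{\cH_\kappa}
&\leq N\Big(\int_0^\infty v^{-\theta\ell}|A^{\mu-\theta}S_vh_j(t-v,\cdot)(x)|_K^\ell\,
dv\Big)^{1/\ell}\nonumber\\
&\leq N4^{j(\mu-\kappa)}\,(w_j*G_j(t,\cdot))(x).\label{block}
\end{align}
We apply (F1) with values in $\cH_\kappa\otimes K$, and then (F2), for each $t$. As
$\mu\leq\kappa$, this gives
\begin{equation}\label{square}
\|\Psi\|_{\bL(\cH_\kappa\otimes K)}\leq
N\Big\|\Big(\sum_jG_j^2\Big)^{1/2}\Big\|_{\bL}.
\end{equation}

{\em Case 1.} Assume (i). We have $G_j^\ell\leq N\bM_t|h_j|_K^\ell$, and the exponents
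$q/\ell$, $p/\ell$ and $2/\ell$ all exceed $1$. By (F3), the right-hand side of
(\ref{square}) is at most $N\|(\sum_j|h_j|_K^2)^{1/2}\|_{\bL}$. By (F1), this is at most
$N\|h\|_{\bL(K)}$.

{\em Case 2.} Assume (ii). Minkowski's inequality in $L_{q/\ell}(L_{p/\ell})$ gives
$\|G_j\|_{\bL}\leq N\|h_j\|_{\bL(K)}\leq N\|h\|_{\bL(K)}$. Since $\mu<\kappa$, it
suffices to sum the $\bL$-norms in (\ref{block}) over $j$.

{\em Case 3.} Assume (iii), so that $\ell=2$. Let $a_1$ and $a_2$ be the exponents
conjugate to $q/2$ and $p/2$, and let $\zeta\geq0$ have norm $1$ in $L_{a_1}(L_{a_2})$.
By Fubini's theorem, H\"older's inequality and (F1),
$$\iint\zeta\sum_jG_j^2\,dx\,dt\leq N\iint(\bM_t\zeta)\sum_j|h_j|_K^2\,dx\,dt
\leq N\|\bM_t\zeta\|_{L_{a_1}(L_{a_2})}\|h\|_{\bL(K)}^2 .$$
If $p,q>2$, then $\|\bM_t\zeta\|_{L_{a_1}(L_{a_2})}\leq N$ by (F3). If $p=2$, then
$a_2=\infty$ and $a_1\in(1,\infty]$. In this case the same bound follows from
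$\|\bM_t\zeta\|_{L_\infty(\bR^d)}\leq\bM_t\|\zeta\|_{L_\infty(\bR^d)}$ and the scalar
maximal theorem. We take the supremum over $\zeta$ and use (\ref{square}). $\Box$

\begin{thebibliography}{99}

\bibitem{balan} Balan, R.M. (2011). $L_p$-theory for the stochastic heat equation with
infinite-dimensional fractional noise. {\em ESAIM Probab. Stat.} {\bf 15}, 110--138.
(Numbering as in arXiv:0905.2150.)

\bibitem{bourgain84} Bourgain, J. (1984). Extension of a result of Benedek, Calder\'on
and Panzone. {\em Ark. Mat.} {\bf 22}, 91--95.

\bibitem{BNS12} Brze\'zniak, Z., van Neerven, J. and Salopek, D. (2012). Stochastic
evolution equations driven by Liouville fractional Brownian motion. {\em Czechoslovak
Math. J.} {\bf 62}, 1--27.

\bibitem{CMO22} \v{C}oupek, P., Maslowski, B. and Ondrej\'at, M. (2022). Stochastic
integration with respect to fractional processes in Banach spaces. {\em J. Funct.
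Anal.} {\bf 282}; arXiv:2012.09205.

\bibitem{DKZ87} Da Prato, G., Kwapie\'n, S. and Zabczyk, J. (1987). Regularity of
solutions of linear stochastic equations in Hilbert spaces. {\em Stochastics} {\bf 23},
1--23.

\bibitem{FS71} Fefferman, C. and Stein, E.M. (1971). Some maximal inequalities.
{\em Amer. J. Math.} {\bf 93}, 107--115.

\bibitem{ji-kim} Ji, U.C. and Kim, J.H. (2025). Stochastic partial differential
equations associated with pseudo-differential operators and Hilbert space-valued
Gaussian processes. arXiv:2504.19588.

\bibitem{krylov94} Krylov, N.V. (1994). A generalization of the Littlewood-Paley
inequality and some other results related to stochastic partial differential
equations. {\em Ulam Quart.} {\bf 2}, 16--26.

\bibitem{krylov99} Krylov, N.V. (1999). An analytic approach to SPDEs. In:
{\em Stochastic Partial Differential Equations: Six Perspectives}, Math. Surveys
Monogr. {\bf 64}, AMS, 185--242.

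\bibitem{krylov00} Krylov, N.V. (2000). SPDEs in $L_q((0,\tau],L_p)$ spaces.
{\em Electron. J. Probab.} {\bf 5}, no. 13.

\bibitem{LNVW26} Lorist, E., van Neerven, J., Veraar, M. and Weis, L. (2026). Necessary
conditions for deterministic and stochastic maximal regularity. arXiv:2608.20266.

\bibitem{maas10} Maas, J. (2010). Malliavin calculus and decoupling inequalities in
Banach spaces. {\em J. Math. Anal. Appl.} {\bf 363}, 383--398.

\bibitem{MMV01} M\'emin, J., Mishura, Y. and Valkeila, E. (2001). Inequalities for the
moments of Wiener integrals with respect to a fractional Brownian motion.
{\em Statist. Probab. Lett.} {\bf 51}, 197--206.

\bibitem{NVW12} van Neerven, J., Veraar, M. and Weis, L. (2012). Stochastic maximal
$L^p$-regularity. {\em Ann. Probab.} {\bf 40}, 788--812.

\bibitem{nualart06} Nualart, D. (2006). {\em The Malliavin Calculus and Related Topics},
2nd edition. Springer.

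\bibitem{NP00} Nuzman, C.J. and Poor, H.V. (2000). Linear estimation of self-similar
processes via Lamperti's transformation. {\em J. Appl. Probab.} {\bf 37}, 429--452.

\bibitem{PV14} Pronk, M. and Veraar, M. (2014). Tools for Malliavin calculus in UMD
Banach spaces. {\em Potential Anal.} {\bf 40}, 307--344.

\bibitem{PS16} Pr\"uss, J. and Simonett, G. (2016). {\em Moving Interfaces and
Quasilinear Parabolic Evolution Equations}. Birkh\"auser.

\bibitem{RdF86} Rubio de Francia, J.L. (1986). Martingale and integral transforms of
Banach space valued functions. In: {\em Probability and Banach Spaces}, Lecture Notes
in Math. {\bf 1221}, Springer, 195--222.

\bibitem{TTV03} Tindel, S., Tudor, C.A. and Viens, F. (2003). Stochastic evolution
equations with fractional Brownian motion. {\em Probab. Theory Related Fields}
{\bf 127}, 186--204.

\bibitem{WQJ17} Wang, X., Qi, R. and Jiang, F. (2017). Sharp mean-square regularity
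results for SPDEs with fractional noise and optimal convergence rates for the numerical
approximations. {\em BIT} {\bf 57}, 557--585.

\end{thebibliography}

\end{document}
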